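\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Loo}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\ran}{\operatorname{ran}}

\title{Hjorth's Cardinal Characterization under Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
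Hjorth's characterization of $\aleph_2$ by a complete $\Loo$-sentence offers two candidate sentences, and L\"ucke and Souldatos proved that $\ZFC$ does not decide which one works. The first candidate fails under $\CH$. They showed that it succeeds under the Bounded Proper Forcing Axiom and, without large cardinals, after an iteration of proper forcings with matrices of models as side conditions.

We give a short proof of their theorem by showing that the first candidate already succeeds under Martin's Axiom $\MA$. This yields both the result for $\BPFA$ and the consistency relative to $\ZFC$. The proof uses one partial order of finite functions, whose countable chain condition follows from a counting argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following notion.

\begin{definition}
An $\Loo$-sentence \emph{characterizes} an infinite cardinal $\kappa$ if $\kappa$ is the largest cardinality of its models. A countable model \emph{characterizes} $\kappa$ if its Scott sentence does.
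\end{definition}

Knight \cite{Knight} found a countable model characterizing $\aleph_1$, and Hjorth \cite{Hjorth} found one for each $\aleph_\alpha$ with $\alpha<\omega_1$. In the successor step, Hjorth starts from a countable model $\M$ that characterizes $\aleph_\alpha$ and forms a countable \emph{$(\M,\N)$-full} structure, where $\N$ is an auxiliary countable structure. We write $\sigma_\M$ for the Scott sentence of this full structure. Hjorth proves that $\sigma_\M$ characterizes either $\aleph_\alpha$ or $\aleph_{\alpha+1}$. In the former case he reaches $\aleph_{\alpha+1}$ by a second construction.

Souldatos \cite{Souldatos} conjectured that $\ZFC$ cannot tell which case occurs, and showed that $\aleph_\alpha^{\aleph_0}=\aleph_\alpha$ implies the former. L\"ucke and Souldatos confirmed the conjecture for $\alpha=1$.

\begin{theorem}[\cite{LS}]\label{thm:LS}
Consider the statement that $\sigma_\M$ characterizes $\aleph_2$ for every countable model $\M$ that characterizes $\aleph_1$.
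\begin{enumerate}
\item If $\CH$ holds, then the statement fails, and each of these sentences characterizes $\aleph_1$.
\item If $\BPFA$ holds, then the statement holds.
\item If $\CH$ holds, then the statement is forced by a proper partial order with the $\aleph_2$-chain condition.
\end{enumerate}
In particular, if $\ZFC$ is consistent, then the statement is independent of $\ZFC$.
\end{theorem}

Their proof passes through a principle, written $(\triangle)$ below, that diagonalizes an arbitrary family of $\aleph_1$ functions from $\omega_1$ to $\omega_1$. For (2), they obtain $(\triangle)$ from a proper forcing of Larson \cite{Larson} with models as side conditions. For (3), they develop a matrix version of that forcing, prove that it is proper and satisfies the $\aleph_2$-isomorphism condition, and iterate it with countable support.

Our starting point is that arbitrary families need not be diagonalized. In the construction of a large full structure, the functions to be avoided are the rows of the coloring built so far, and any two of these agree only finitely often. For such families no side conditions are needed. We prove the following.

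\begin{theorem}\label{thm:main}
Assume $\MA$. If $\M$ is a countable model that characterizes $\aleph_1$, then $\sigma_\M$ has a model of cardinality $\aleph_2$, and hence characterizes $\aleph_2$.
\end{theorem}

Theorem \ref{thm:main} gives part (2) of Theorem \ref{thm:LS}, because $\BPFA$ implies $\MA$: partial orders with the countable chain condition (ccc) are proper and have only countable antichains. It gives part (3), with a ccc partial order and without $\CH$, because the Solovay--Tennenbaum iteration \cite{ST} forces $\MA$ over any model of $\ZFC$. (Iterate ccc partial orders of size at most $\aleph_1$, with finite support, for $(2^{\aleph_1})^+$ steps.) Part (1) is Souldatos's pigeonhole argument, which we repeat as Proposition \ref{prop:CH}.

Section \ref{sec:reform} describes full structures in terms of colorings. Section \ref{sec:diag} derives a restricted diagonalization principle $(\ast)$ from $\MA$, and Section \ref{sec:coloring} uses $(\ast)$ to build the required coloring. Section \ref{sec:remarks}, which the proof does not need, compares $(\ast)$ with $(\triangle)$.

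Several ingredients come from earlier work. The plan of adding finitely many vertices at a time, with colors supplied by a diagonalization principle, is that of \cite[Section 5]{LS}. The ordering of our conditions is the usual one from almost disjoint forcing, and it also occurs in Larson's forcing. Using almost disjointness to prove the ccc is classical. It goes back to the specialization of Aronszajn trees \cite{BMR}, and related arguments for almost disjoint families appear in \cite{Baumgartner,Wage,Faouzi,HJSS}. What we add is the principle $(\ast)$, its derivation from $\MA$, and the amalgamation lemma that it yields.

\section{A reformulation}\label{sec:reform}

A \emph{coloring} of a set $X$ is a function $c$ on the set $[X]^2$ of unordered pairs from $X$. For distinct $x,y\in X$, their \emph{agreement set} is
\[
\calA^c_{x,y}=\{z\in X\setminus\{x,y\}\mid c(x,z)=c(y,z)\}.
\]
A set $b\subseteq X$ is \emph{closed} in $X$ if it contains the agreement set of any two of its elements. Equivalently,
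\[
\text{for every $z\in X\setminus b$, the map $x\mapsto c(x,z)$ is injective on $b$.}
\]
Closedness is transitive: if $b$ is closed in $Y\subseteq X$ for the restricted coloring, and $Y$ is closed in $X$, then $b$ is closed in $X$. We call $c$ \emph{locally finite} if every finite subset of $X$ is contained in a finite closed set.

\begin{definition}\label{def:full}
Let $c:[X]^2\to M$ be a coloring and let $r:X\to N$ be a labeling of the vertices.
\begin{enumerate}
\item An \emph{extension problem} over $(X,c,r)$ consists of a finite set $d$ and maps $e:[d]^2\to M$ and $s:d\to N$ with the following properties. On the \emph{base} $a=d\cap X$, the maps $e$ and $s$ coincide with $c$ and $r$, and $a$ is closed in $d$ with respect to $e$.
\item A \emph{solution} is an injection $\iota:d\to X$ that fixes $a$ pointwise and satisfies $c(\iota(x),\iota(y))=e(x,y)$ and $r(\iota(x))=s(x)$ for all relevant $x,y\in d$.
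\item The triple $(X,c,r)$ is \emph{full} if $c$ is locally finite and every extension problem whose base is closed in $X$ has a solution whose range is closed in $X$.
\end{enumerate}
\end{definition}

If $M$ and $N$ are relational structures, then an \emph{$(M,N)$-full structure} is a full triple, presented as a structure with sorts $M$, $N$ and $X$. It carries the relations of $M$ and $N$, the graphs of $c$ and $r$, and relations $T_k(x,y,z_1,\dots,z_k)$ saying that $z_1,\dots,z_k$ lists $\calA^c_{x,y}$ without repetition. This is Hjorth's notion (see \cite[Section 2]{Souldatos}) in the language of colorings used in \cite{LS}. His \emph{neat} substructures correspond to the finite closed sets of vertices.

The next two facts are known, and we include their proofs for completeness.

\begin{lemma}\label{lem:bf}
If $M$ and $N$ satisfy the Scott sentences of $\M$ and $\N$, then every $(M,N)$-full structure satisfies $\sigma_\M$.
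\end{lemma}

\begin{proof}
We give a back-and-forth system between the countable $(\M,\N)$-full structure and the given one. Fix back-and-forth systems of finite maps between $\M$ and $M$ and between $\N$ and $N$. Consider the maps $f\cup h\cup\pi$, where $f$ and $h$ belong to these systems and $\pi$ is a bijection between finite closed sets of vertices $a$ and $a'$ that translates colors by $f$ and labels by $h$. Such maps exist, since $\pi$ may be empty. They are partial isomorphisms, the relations $T_k$ being preserved because $a$ and $a'$ are closed.

To add a color or a label to the domain, extend $f$ or $h$. To add a vertex, choose a finite closed set $b$ that includes $a$ and contains this vertex, and extend $f$ and $h$ to the colors and labels occurring on $b$. The translated copy of $b$ is an extension problem with closed base $a'$, and a solution with closed range extends $\pi$ to $b$. The other direction is symmetric.
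\end{proof}

\begin{proposition}[{\cite[Theorem 2.20]{Souldatos}}]\label{prop:CH}
If $\CH$ holds and $\M$ characterizes $\aleph_1$, then $\sigma_\M$ has no model of cardinality $\aleph_2$.
\end{proposition}

\begin{proof}
In every model of $\sigma_\M$, the colors satisfy the Scott sentence of $\M$, every label is used, and all agreement sets are finite. So a model of size $\aleph_2$ would have $\aleph_2$ vertices and at most $\aleph_1$ colors. Fix a countably infinite set $Y$ of vertices. By $\CH$, there are at most $\aleph_1$ maps from $Y$ to the colors. Hence two vertices outside $Y$ agree on all of $Y$, a contradiction.
\end{proof}

Souldatos credits the idea of this argument to Magidor.

\section{A restricted diagonalization principle}\label{sec:diag}

We want to attach $k$ new vertices to a locally finite coloring of $X$. The following principle supplies, for each old vertex $y$, the set $g(y)$ of colors for the $k$ new edges at $y$.

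\begin{definition}
The principle $(\ast)$ is the following statement. Let $c:[X]^2\to\omega_1$ be locally finite with $|X|\leq\aleph_1$, let $k<\omega$, and let $F_y\subseteq\omega_1$ be finite for each $y\in X$. Then there are pairwise disjoint $k$-element sets $g(y)\subseteq\omega_1\setminus F_y$, for $y\in X$, such that every finite subset of $X$ is contained in a finite closed set $b$ satisfying
\begin{equation}\label{eq:avoid}
c(x,y)\notin g(y)\quad\text{for all $x\in b$ and $y\in X\setminus b$.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:MA}
$\MA$ implies $(\ast)$.
\end{theorem}

\begin{proof}
We may assume that $X$ is an ordinal $\leq\omega_1$. By recursion on $y\in X$, choose pairwise disjoint countably infinite sets $S_y\subseteq\omega_1\setminus F_y$ such that
\begin{equation}\label{eq:S}
c(x,y)\notin S_y\quad\text{whenever $x<y$.}
\end{equation}
This is possible because only countably many colors are excluded at each step.

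Let $\PPP$ consist of the functions $p$ with finite domain $d_p\subseteq X$ such that each value $p(y)$ is a $k$-element subset of $S_y$. Put $q\leq p$ if $q\supseteq p$ and
\[
c(x,y)\notin q(y)\quad\text{for all $x\in d_p$ and $y\in d_q\setminus d_p$.}
\]
This relation is a partial order.

\begin{claim*}
$\PPP$ satisfies the countable chain condition.
\end{claim*}

\begin{proof}[Proof of the Claim]
Each finite set is the domain of only countably many conditions. Hence, by the $\Delta$-system lemma, any uncountable subset of $\PPP$ contains conditions $p_\xi$, for $\xi<\omega_1$, that agree on a finite set $R$ and have domains $R\cup t_\xi$, where all $t_\xi$ have the same size $n>0$. Since $X\subseteq\omega_1$, we can also arrange that $R<t_\xi<t_\eta$ elementwise for all $\xi<\eta$.

For $\xi<\eta$, condition \eqref{eq:S} takes care of all pairs $x<y$ in the definition of the ordering. So $p_\xi\cup p_\eta$ extends both $p_\xi$ and $p_\eta$, provided that
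\begin{equation}\label{eq:cross}
c(x,y)\notin p_\xi(y)\quad\text{for all $x\in t_\eta$ and $y\in t_\xi$.}
\end{equation}

Choose a finite closed set $b$ that includes the $kn+1$ disjoint sets $t_\omega,\dots,t_{\omega+kn}$. Then choose $\xi<\omega$ with $t_\xi\cap b=\emptyset$. For each of the $n$ points $y\in t_\xi$, the map $x\mapsto c(x,y)$ is injective on $b$, so at most $k$ points $x\in b$ satisfy $c(x,y)\in p_\xi(y)$. This gives at most $kn$ points in total. One of the sets $t_\eta$ with $\omega\leq\eta\leq\omega+kn$ contains none of them, and \eqref{eq:cross} holds for this $\eta$.
\end{proof}

For each finite $u\subseteq X$, the set
\[
D_u=\{p\in\PPP\mid u\subseteq d_p\text{ and $d_p$ is closed in $X$}\}
\]
is dense. Indeed, given $p$, take a finite closed set $b\supseteq u\cup d_p$, and assign to each $y\in b\setminus d_p$ any $k$ elements of the infinite set $S_y\setminus\{c(x,y)\mid x\in d_p\}$.

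By $\MA$, some filter $G$ meets all the sets $D_u$. Then $g=\bigcup G$ is defined on all of $X$, and its values $g(y)\subseteq S_y$ are pairwise disjoint $k$-element sets with $g(y)\cap F_y=\emptyset$. Given a finite $u\subseteq X$, take $p\in G\cap D_u$ and put $b=d_p$. If $x\in b$ and $y\in X\setminus b$, then there is $q\in G$ with $q\leq p$ and $y\in d_q$. Thus $c(x,y)\notin q(y)=g(y)$, which proves \eqref{eq:avoid}.
\end{proof}

\section{The coloring}\label{sec:coloring}

We now show that $(\ast)$ produces a full triple on $\omega_2$.

\begin{theorem}\label{thm:coloring}
Assume $(\ast)$, and let $N$ be a non-empty set of cardinality at most $\aleph_2$. Then there are a locally finite coloring $c:[\omega_2]^2\to\omega_1$ and a map $r:\omega_2\to N$ such that every extension problem over $(\omega_2,c,r)$ has a solution. If the base of the problem is closed, then the solution can be chosen to have closed range.
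\end{theorem}

For $N=\omega_2$, these maps have in particular all four properties listed in \cite[Lemma 2.1]{LS}. We first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a model of the Scott sentence of $\M$ with universe $\omega_1$. Let $N$ be any model of the Scott sentence of $\N$ of size at most $\aleph_2$, for example $\N$ itself. Theorems \ref{thm:MA} and \ref{thm:coloring} give an $(M,N)$-full structure of cardinality $\aleph_2$, and it satisfies $\sigma_\M$ by Lemma \ref{lem:bf}. By Hjorth's result quoted in the introduction, $\sigma_\M$ has no larger model.
\end{proof}

The proof of Theorem \ref{thm:coloring} iterates the following amalgamation step.

\begin{lemma}\label{lem:amalg}
Assume $(\ast)$. Let $c:[X]^2\to\omega_1$ be locally finite with $|X|\leq\aleph_1$, and let $e:[d]^2\to\omega_1$ with $d$ finite. Suppose that $c$ and $e$ coincide on the pairs from $a=d\cap X$ and that $a$ is closed in $d$. Then $c\cup e$ extends to a locally finite coloring $c':[X\cup d]^2\to\omega_1$ such that:
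\begin{enumerate}
\item $X$ is closed in $X\cup d$.
\item If $a$ is closed in $X$, then $d$ is closed in $X\cup d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $(\ast)$ with $k=|d\setminus a|$ and
\[
F_y=\ran(e)\cup\{c(x,y)\mid x\in a\setminus\{y\}\}.
\]
The pairs still to be colored are those $\{z,y\}$ with $z\in d\setminus a$ and $y\in X\setminus a$. For each such $y$, let $z\mapsto c'(z,y)$ be a bijection from $d\setminus a$ onto $g(y)$.

For (1), fix $z\in d\setminus a$ and consider the map $y\mapsto c'(z,y)$ on $X$. On $a$, it is injective and takes values in $\ran(e)$. At each $y\in X\setminus a$, it takes a value in $g(y)$. These sets $g(y)$ are disjoint from one another and from $\ran(e)$, so the map is injective on $X$.

Next, suppose that $b\supseteq a$ is closed in $X$ and satisfies \eqref{eq:avoid}. Then $b\cup d$ is closed in $X\cup d$. Indeed, for $y\in X\setminus b$, the map $x\mapsto c'(x,y)$ sends $b$ injectively into the complement of $g(y)$, and it sends $d\setminus a$ injectively into $g(y)$.

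By $(\ast)$, every finite subset of $X$ lies in a finite set $b$ of this kind, so $c'$ is locally finite. Finally, $a$ itself satisfies \eqref{eq:avoid} by the choice of the sets $F_y$. If $a$ is closed in $X$, we may therefore take $b=a$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coloring}]
There are $\aleph_2$ triples $(d,e,s)$ in which $d$ is a finite subset of $\omega_2+\omega$, $e:[d]^2\to\omega_1$ and $s:d\to N$. List them in order type $\omega_2$ so that each occurs cofinally often. We build a continuous chain of triples $(\alpha_\xi,c_\xi,r_\xi)$, for $\xi\leq\omega_2$, starting with the empty one. Here $\alpha_\xi$ is an ordinal, $c_\xi:[\alpha_\xi]^2\to\omega_1$ and $r_\xi:\alpha_\xi\to N$. We maintain that $c_\xi$ is locally finite and that $\alpha_\zeta$ is closed in $\alpha_\xi$ for all $\zeta\leq\xi$.

At stage $\xi<\omega_2$, let $(d,e,s)$ be the $\xi$-th triple on the list. Suppose that $d\cap\omega_2\subseteq\alpha_\xi$ and that $(d,e,s)$ is an extension problem over $(\alpha_\xi,c_\xi,r_\xi)$. Then color $\alpha_\xi\cup d$ by Lemma \ref{lem:amalg}, label it by $r_\xi\cup s$, and rename the finitely many new points as $\alpha_\xi,\alpha_\xi+1,\dots$. Otherwise, change nothing. The two requirements persist by the lemma and the transitivity of closedness.

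At a limit $\xi$, take unions. Each earlier $\alpha_\zeta$ is closed in $\alpha_\xi$, because it is closed in every intermediate stage. A finite subset of $\alpha_\xi$ lies in a finite closed subset of some earlier stage, and that set is closed in $\alpha_\xi$ by transitivity. So $c_\xi$ is locally finite.

Each step adds finitely many points, and any triple with $d=\{\omega_2\}$ adds a point whenever it occurs. Hence $\alpha_\xi<\omega_2$ for $\xi<\omega_2$, and the last triple has the form $(\omega_2,c,r)$ with $c$ locally finite.

Now let $(d,e,s)$ be an extension problem over $(\omega_2,c,r)$ with base $a$. After renaming the points of $d\setminus a$, we may assume that it is on the list. It occurs at some stage $\xi$ with $a\subseteq\alpha_\xi$, and the renaming map of that stage is a solution. If $a$ is closed in $\omega_2$, then it is closed in $\alpha_\xi$. By Lemma \ref{lem:amalg}(2), the range of the solution is then closed in $\alpha_{\xi+1}$, and hence in $\omega_2$.
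\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We finish by comparing $(\ast)$ with the principle of L\"ucke and Souldatos. Their principle $(\triangle)$ concerns functions $f_\alpha:\omega_1\to\omega_1$ for $\alpha<\omega_1$, a finite set $F\subseteq\omega_1$, and a map $m$ that assigns a finite superset $m(b)\subseteq\omega_1$ to each finite $b\subseteq\omega_1$. It asserts that for all such data there is $h:\omega_1\to\omega_1\setminus F$ such that every finite subset of $\omega_1$ lies in a finite set $b$ with
\[
f_\alpha(\beta)\neq h(\beta)\quad\text{for all $\alpha\in m(b)$ and $\beta\in\omega_1\setminus m(b)$.}
\]
We have bypassed, and not reproved, their results that $(\triangle)$ follows from $\BPFA$ and can be forced over models of $\CH$. Their construction of the coloring from $(\triangle)$, in \cite[Theorem 5.1]{LS}, is recovered from Theorem \ref{thm:coloring} and the following observation.

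\begin{proposition}
$(\triangle)$ implies $(\ast)$.
\end{proposition}

\begin{proof}
Choose pairwise disjoint $k$-element sets $K_{y,\eta}\subseteq\omega_1\setminus F_y$ for $y\in X$ and $\eta<\omega_1$. If $X$ is countable, let $g(y)$ be any $K_{y,\eta}$ disjoint from $\ran(c)$. Otherwise assume $X=\omega_1$. Put $f_x(y)=\eta$ if $x\neq y$ and $c(x,y)\in K_{y,\eta}$, and put $f_x(y)=0$ in all other cases. Let $m(b)$ be a finite closed superset of $b$, and apply $(\triangle)$ with $F=\emptyset$ to obtain $h$. Set $g(y)=K_{y,h(y)}$. Since $c(x,y)\in g(y)$ implies $f_x(y)=h(y)$, the sets $m(b)$ provided by $(\triangle)$ satisfy \eqref{eq:avoid}.
\end{proof}

A standard argument shows that the restriction from $(\triangle)$ to $(\ast)$ is needed for a ccc proof.

\begin{proposition}
If $\CH$ holds, then $(\triangle)$ fails in every ccc forcing extension.
\end{proposition}

\begin{proof}
Using $\CH$, let $\langle f_\alpha\mid\alpha<\omega_1\rangle$ list the eventually zero functions from $\omega_1$ to $\omega_1$. It suffices to show that every $h:\omega_1\to\omega_1$ in the extension agrees infinitely often with some $f_\alpha$. Given a name $\dot h$ and a condition $p$, choose for each $\beta<\omega_1$ a condition $p_\beta\leq p$ and an ordinal $f(\beta)$ such that $p_\beta$ forces $\dot h(\beta)=f(\beta)$. By the ccc, some $q\leq p$ forces that $p_\beta$ lies in the generic filter for uncountably many $\beta$. Then $q$ forces that $\dot h$ and $f$ agree at infinitely many points below some $\delta<\omega_1$. Every restriction $f\restriction\delta$ is an initial segment of some $f_\alpha$.
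\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, then so is the theory $\ZFC+\MA+\neg(\triangle)$. In particular, $(\triangle)$ follows neither from $(\ast)$ nor from the existence of full structures of cardinality $\aleph_2$ with $\aleph_1$ colors.
\end{corollary}

\begin{proof}
Force $\MA$ by a ccc partial order over a model of $\CH$, and apply Theorems \ref{thm:MA} and \ref{thm:coloring}.
\end{proof}

\end{document}
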